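# Minimal penalties and minimax rates in statistical learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local Rademacher complexities yield fast rates and margin-adaptive model selection. They rest on uniform convergence, which is not necessary for learning with a general loss. We identify the quantity that governs the general case. For every class of $[0,1]$-valued functions on a finite sample space $\Xi$, the minimax excess risk equals the worst-case minimal penalty $\sup_P\mathbb E[\inf_f P(f)-\inf_f P_n(f)]$, up to a factor polynomial in $\ln n$ and linear in $\ln|\Xi|$, and an additive term $1/n$. No convexity, label structure or entropy condition is assumed, and both slow and fast rates are covered. We show that the dependence on $\Xi$ cannot be removed. We also prove that every convex upper bound on the minimal penalty is an attainable risk bound, up to logarithms. This gives margin-adaptive model selection for nested models without uniform convergence.

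**Keywords:** empirical minimization; learnability; margin condition; minimal penalty; minimax risk; model selection; slope heuristics.

## 1. Introduction

This paper concerns the best possible rate of learning with an arbitrary bounded loss. The data $\xi_1,\dots,\xi_n\in\Xi$ are independent with unknown distribution $P$, and $P_n$ is their empirical measure. A class $\mathcal F$ of functions $\Xi\to[0,1]$ is given, and one must choose $f\in\mathcal F$ with small risk $P(f)$. This is Vapnik's general setting of learning [27]. It is also the framework in which Koltchinskii [16] and Arlot and Bartlett [3] study model selection.

### 1.1. Minimax rates and margin conditions

In binary classification, the minimax excess risk is determined by the Vapnik–Chervonenkis (VC) dimension. It improves under a margin condition [20, 21]. Arlot and Bartlett [3] call a procedure *strongly margin adaptive* if it competes with every model at the rate given by that model's own complexity and margin condition. They prove that local Rademacher complexities achieve this for nested models.

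For a general loss, the benchmark itself is missing: one does not know what the complexity of a model is. Rademacher complexities, local or global, only give upper bounds. They can be of constant order for classes that are learnable at rate $n^{-1/2}$, and empirical minimization can fail on such classes [26].

### 1.2. Penalization

Let $f^\star$ minimize $P(f)$ and let $\widehat f$ minimize $P_n(f)$ over $\mathcal F$. The expectation of the ideal penalty splits into two terms:
$$
\mathbb E\,(P-P_n)(\widehat f)=\mathbb E\,P(\widehat f-f^\star)+\mathbb E\,P_n(f^\star-\widehat f). \tag{1}
$$
Local Rademacher complexities bound the sum. The second term is the amount by which the smallest training error underestimates the smallest risk. Following the literature on the slope heuristics [8, 4, 2], we call it the *minimal penalty*. That heuristics asserts that the two terms of (1) are comparable. This holds in several least-squares problems, but it is false in general.

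We show that the second term alone determines the difficulty of the problem.

### 1.3. Related results

For binary classification and bounded regression, learnability is characterized by combinatorial dimensions [27, 1]. For VC classes, recent papers remove the remaining logarithms from first-order bounds [22] and from bounds under Tsybakov's condition [14]. Multiclass learnability was characterized by Brukhim et al. [10]. All these results use the structure of the labels. So do the reductions of learning to refutation [17] and to consistency queries [11].

The closest work is that of Shalev-Shwartz, Shamir, Srebro and Sridharan [26]. They prove that a general problem is learnable if and only if some stable rule asymptotically minimizes the empirical risk. This criterion quantifies over algorithms. Along the way, they show that learnability forces the minimal empirical risk to converge to the minimal risk. Our lower bound is a nearly sharp form of that implication, and our main contribution is its converse. Some restriction on $\Xi$ is to be expected, since on uncountable spaces learnability can be independent of the axioms of set theory [7].

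The proofs use several known ideas:

- chaining of mutual information [25, 5];
- the identity between information and mean square error [13];
- the chain-rule argument behind the pinning lemma [23, 24];
- offset complexities [18] and margin-adaptive hold-out [9].

The counterexample of Section 4 follows [10] in using the complexes of Januszkiewicz and Świątkowski [15].

### 1.4. Our results

Theorem 1 determines the minimax excess risk of every class, up to logarithmic factors, by the minimal penalty. To our knowledge, no explicit complexity measure was known to give matching upper and lower bounds in this generality. Theorem 2 is a distribution-dependent version. Proposition 1 shows that the minimal penalty cannot control the minimax risk without some dependence on $\Xi$. Theorem 3 gives a margin-adaptive oracle inequality for nested models, in which a localized minimal penalty replaces the local Rademacher complexity.

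Section 2 fixes the notation. The characterization is stated in Section 3, its limits in Section 4, and the application to model selection in Section 5. Section 6 is a discussion, and Section 7 contains the proofs.

## 2. The general empirical minimization framework

Let $\Xi$ be finite; Remark 1 treats infinite spaces. Let $\mathcal P$ be the set of probability measures on $\Xi$. Taking closures changes none of the quantities below, so we assume that $\mathcal F\subset[0,1]^\Xi$ is closed and non-empty. Its convex hull is denoted by $\mathcal K$.

An *estimator* is a map $\widetilde f:\Xi^n\to\mathcal K$. Since the risk is linear in $f$, this amounts to a randomized choice of an element of $\mathcal F$. For a non-negative measure $\mu$, put
$$
G(\mu):=\min_{f\in\mathcal F}\mu(f)=\min_{f\in\mathcal K}\mu(f).
$$
The function $G$ is concave and positively homogeneous. On $\mathcal P$ it is 1-Lipschitz for the total variation distance. The *minimax excess risk* is
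$$
R_n:=\inf_{\widetilde f}\ \sup_{P\in\mathcal P}\ \mathbb E\big[P(\widetilde f)-G(P)\big].
$$
For $Q\in\mathcal P$, let $Q_k$ be the empirical measure of a $k$-sample of $Q$. The *minimal penalty* and its worst-case value are
$$
\Psi_k(Q):=G(Q)-\mathbb E\,G(Q_k),\qquad \Psi_k^\star:=\sup_{Q\in\mathcal P}\Psi_k(Q).
$$
Thus $\Psi_n(P)$ is the last term of (1). By concavity, $\Psi_k(Q)$ is non-negative and non-increasing in $k$; see also [19].

Throughout, $n\ge3$, $J:=\lceil\log_2n\rceil$, and $C$ is a numerical constant that may change from line to line.

## 3. Minimax rates for arbitrary classes

### 3.1. General result

**Theorem 1.** *For every $\Xi$, every $\mathcal F$ and every $n\geq 3$,*
$$
\frac{\Psi_n^\star}{C\ln n}-\frac1n\ \le\ R_n\ \le\ C(\ln n)^5\ln(n|\Xi|)\Big(\Psi_n^\star+\frac1n\Big).
$$

Theorem 1 is proved in Section 7.2.

**Remark 1.**

1. The factor $\ln|\Xi|$ is, up to a constant, the number of bits in one observation. Neither $|\mathcal F|$ nor any entropy of $\mathcal F$ appears. If $\ln|\Xi|$ is polylogarithmic in $n$, then $R_n$ and $\Psi_n^\star$ have the same polynomial order throughout the range from $1$ to $1/n$.

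2. Let $\Xi$ be arbitrary. Suppose that it has a partition into $N$ measurable cells, on each of which every $f\in\mathcal F$ varies by at most $1/n$. Replacing each cell by one of its points changes $R_n$ and $\Psi_n^\star$ by at most $2/n$. Hence the upper bound holds with $N$ in place of $|\Xi|$, and the lower bound holds with $2/n$ in place of $1/n$. For losses that are 1-Lipschitz in $\xi\in[0,1]^D$, we have $\ln N\le CD\ln(Dn)$.

3. The minimal penalty can be much smaller than any Rademacher complexity. Consider losses $\ell(v,\xi)$ that are convex and 1-Lipschitz in a parameter $v$ in a Euclidean unit ball. Linearizing at the minimizer of the risk gives $\Psi_n^\star\le2/\sqrt n$ in every dimension, which is the known optimal rate. Now take $|\Xi|=2n$, index the coordinates of $v$ by the subsets $A$ of $\Xi$, and let $\ell(v,\xi)=(\sum_{A\ni\xi}v_A^2)^{1/2}$, as in [26]. Under the uniform distribution, the basis vector indexed by the set of unobserved points is an empirical minimizer with excess risk at least $1/2$.

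### 3.2. Distribution-dependent bounds

Theorem 1 follows from a result in which the risk bound may depend on $P$.

**Theorem 2.** *There is a numerical constant $C_0\ge1$ such that the following holds for every convex function $\omega:\mathcal P\to[0,\infty)$.*

*(i) Suppose that $\Psi_k\le\omega$ on $\mathcal P$ and that $n\ge C_0(k+\ln n)\ln(n)\ln(n|\Xi|)$. Then some estimator satisfies*
$$
\forall P\in\mathcal P\qquad \mathbb E\big[P(\widetilde f)-G(P)\big]\le C_0(\ln n)^4\Big(\omega(P)+\frac1n\Big).
$$

*(ii) Conversely, suppose that some estimator based on $n$ observations has expected excess risk at most $\omega(P)$ for every $P$. Then*
$$
\forall Q\in\mathcal P\qquad \Psi_{2n}(Q)\le J\,\mathbb E\,\omega(Q_{2n})+\frac1n .
$$

Part (i) is proved in Section 7.1, and part (ii) in Section 7.2.

The proof of (i) is Bayesian and has two steps. First, we give the statistician an extra sample from an artificial distribution $Q_P$. This distribution is chosen by a fixed-point argument, so that it equals the average of the resulting posterior mean given $P$. With this help, the minimal penalty controls the Bayes risk.

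Second, we remove the help. The auxiliary data carry an amount of information proportional to the current uncertainty about $P$. A batch of real observations then halves that uncertainty, and logarithmically many batches make the help useless.

## 4. Lower bound for some large sample spaces

No inequality between $R_n$ and the minimal penalties can hold uniformly in $\Xi$.

**Proposition 1.** *For every $n$, there are a finite set $\Xi$ and a class $\mathcal F\subset\{0,1\}^\Xi$ such that*
$$
R_n\ge\frac14\qquad\text{and}\qquad \forall k\ge2\quad\Psi_k^\star\le C\sqrt{\frac{\ln k}{k}} .
$$

Proposition 1 is proved in Section 7.2. For these classes, the training error estimates the optimal risk at an almost parametric rate, yet no procedure finds a good function. Theorem 1 shows that this is possible only when $\Xi$ is very large.

## 5. Margin-adaptive model selection for nested models

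Let $\mathcal F_1\subset\dots\subset\mathcal F_{\bar m}\subset\mathcal F$ be closed non-empty models with convex hulls $\mathcal K_m$. Let $f_m$ minimize $P(f)$ over $\mathcal F_m$. For $B\in\mathcal B:=\{2,4,\dots,2^{J+2}\}$, define the *margin defect*
$$
d_m(B):=\sup_{f\in\mathcal F_m}\Big[\frac{P((f-f^\star)^2)}B-P(f-f^\star)\Big]_+ .
$$
The local margin condition of [3] requires $P(f-f^\star)\ge\varphi_m(\sqrt{\operatorname{var}_P(f-f^\star)})$ for $f\in\mathcal F_m$. Since $0\le P(f-f^\star)\le1$ and $B\ge2$, it implies
$$
d_m(B)\le\sup_{0\le x\le1}\Big\{\frac{x^2}B-\frac{\varphi_m(x)}2\Big\}. \tag{2}
$$

Put $\Lambda:=C_0(\ln n)^4$ and $\eta:=1/(4\Lambda)$. For $f\in\mathcal K_m$ and $Q\in\mathcal P$, let
$$
\sigma_{m,B}(f,Q):=\sup_{g\in\mathcal F_m}\Big\{\frac{Q((g-f)^2)}{2B}-Q(g-f)\Big\}.
$$
The expression in braces is convex in $g$, so the supremum may be taken over $\mathcal K_m$, and it is therefore non-negative. Writing $\Psi_{k,m}$ for the minimal penalty of $\mathcal F_m$, we define the *localized minimal penalty*
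$$
\rho_m(B):=\sup_{f\in\mathcal K_m,\ Q\in\mathcal P}\big\{\Psi_{k,m}(Q)-\eta\,\sigma_{m,B}(f,Q)\big\}.
$$
It does not depend on $P$. It is non-negative, as one sees by taking for $Q$ a point mass and for $f$ its risk minimizer.

**Theorem 3.** *Let $n\ge C(k+\ln n)(\ln n)^2\ln(n|\Xi|)$. There is an estimator, depending only on $n$, $k$, the models and the data, such that for every $P$,*
$$
\mathbb E\,P(\widetilde f-f^\star)\le C\min_{m\le\bar m,\ B\in\mathcal B}\Big\{P(f_m-f^\star)+d_m(B)+\Lambda\rho_m(B)+\frac{B\ln(n\bar m)+(\ln n)^5}n\Big\}.
$$

The next result compares the remainder with the classical ones.

**Proposition 2.** *Let $\lambda=\eta/(2B)$. Then $\rho_m(B)\le\Psi_{k,m}^\star$, and*
$$
\rho_m(B)\le\sup_{f\in\mathcal K_m,\,Q\in\mathcal P}\mathbb E\sup_{g\in\mathcal F_m}\big\{(Q-Q_k)(g-f)-\lambda Q((g-f)^2)\big\}\le\frac{\ln|\mathcal F_m|}{\lambda k}. \tag{3}
$$

Both results are proved in Section 7.3.

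**Remark 2.** Take $k$ as large as Theorem 3 allows, and ignore factors polynomial in $\ln n$, $\ln|\Xi|$ and $\ln\bar m$.

1. We always have $d_m(B)\le1/B$. By Proposition 2 and Theorem 1, the remainder is at most the minimax risk of $\mathcal F_m$ plus $n^{-1/2}$. This holds even when empirical minimization fails on every model.

2. The middle term of (3) is the offset form of the local complexities of [6, 16], in the worst case over $Q$. So $\rho_m(B)$ is never larger than this complexity. By Remark 1(3), it can be polynomially smaller.

3. Let $\mathcal F_m$ be a $\{0,1\}$-valued class of VC dimension $V_m\ge1$, so that $|\mathcal F_m|\le(|\Xi|+1)^{V_m}$. Suppose that $\varphi_m(x)=(h_mx^2)^{\kappa_m}$, with $h_m\le1\le\kappa_m$ and $nh_m\ge V_m$. Round $(2/h_m)(nh_m/V_m)^{(\kappa_m-1)/(2\kappa_m-1)}$ up to an element $B$ of $\mathcal B$. Then (2) and (3) give the remainder $(V_m/(nh_m))^{\kappa_m/(2\kappa_m-1)}$. This is the strongly margin-adaptive rate of [3], obtained without knowledge of $h_m$ or $\kappa_m$.

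## 6. Discussion

### 6.1. What survives of the slope heuristics?

The two terms of (1) need not be comparable. Theorem 1 restores the comparison for every bounded loss after two changes. Empirical minimization must be replaced by an optimal estimator, and both terms must be taken in the worst case over $P$.

This also suggests a way to prove learning rates. It suffices to bound the *value* of a random optimization problem from below. One need not design an algorithm or control its output.

### 6.2. What remains open?

Our estimators come from the minimax theorem, and we make no claim about their computational cost. The powers of $\ln n$ have not been optimized. For VC classes, the classical bounds have fewer logarithms and no dependence on $\Xi$. We do not know the smallest function of $|\Xi|$ that can replace $\ln|\Xi|$ in Theorem 1. Finally, we have not proved that the remainder of Theorem 3 is optimal for every individual class under a margin condition.

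## 7. Proofs

We write $I$ for mutual information and $\mathrm{KL}$ for the Kullback–Leibler divergence. We often use the following consequence of $e^x\le1+x+x^2$ for $x\le1$: if $|\lambda d|\le1$ and $\xi\sim Q$, then
$$
\mathbb E\exp\big\{\lambda(Q(d)-d(\xi))-\lambda^2Q(d^2)\big\}\le1. \tag{4}
$$

### 7.1. Upper bound (proof of Theorem 2(i))

Throughout this subsection $\Psi_k\le\omega$, and
$$
\varepsilon:=2^{-J},\qquad b:=4k+8J,\qquad M:=2J+2\lceil\log_2|\Xi|\rceil+1,\qquad N:=Mb.
$$
Thus $M$ is odd and $|\Xi|2^{-M/2}\le\varepsilon\le1/n$. For $C_0$ large enough, the assumption on $n$ gives $n\ge18JN$ and $\ln|\Xi|\le n$.

The main tool is the following statement, proved after the theorem.

**Proposition 3.** *Let $P$ be a random element of $\mathcal P$ with finitely many values and with mean $q$. One can draw, given $P$, a finitely valued random variable $U$ such that*
$$
I(P;U)\le3N\,\mathbb E\,\mathrm{KL}(P,q), \tag{5}
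$$
$$
\mathbb E\,G(\mathbb E[P\mid U])\le\mathbb E\,G(P)+CJ^{5/2}\big(\mathbb E\,\omega(P)+\varepsilon\big). \tag{6}
$$

**Proof of Theorem 2(i).** The set of estimators is compact and convex, and the risk at each $P$ is affine and continuous in the estimator. By the minimax theorem and compactness, it suffices to prove the bound on average over an arbitrary finitely supported prior, with an estimator that may depend on the prior. So let $P$ be random with finitely many values, and let $\xi_1,\xi_2,\dots$ be i.i.d. with law $P$ given $P$.

We construct deterministic integers $0=n_0\le n_1\le\cdots$ and finitely valued random variables $V_0,V_1,\dots$. Write $D_j=(\xi_1,\dots,\xi_{n_j})$. The construction ensures that, given $(P,D_j,V_j)$, the observations after $n_j$ are still i.i.d. with law $P$. Put
$$
\overline P_j:=\mathbb E[P\mid V_j,D_j],\qquad q_j:=\mathbb E[P\mid D_j],\qquad
H_j:=\mathbb E\,\mathrm{KL}(\overline P_j,q_j)=I(V_j;\xi_{n_j+1}\mid D_j).
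$$
Start with $V_0=P$, so that $\overline P_0=P$ and $H_0\le\ln|\Xi|$.

At step $j$, apply Proposition 3 to the conditional law of $\overline P_j$ given $D_j$, whose mean is $q_j$. Let $V_{j+1}$ be the resulting variable, drawn independently of everything else given $(\overline P_j,D_j)$. By data processing and (5),
$$
I(V_{j+1};\xi_{n_j+1},\dots,\xi_{n_j+6N}\mid D_j)\le I(V_{j+1};\overline P_j\mid D_j)\le3NH_j.
$$
The chain rule writes the left-hand side as a sum of $6N$ terms, one of which is at most $H_j/2$. We can therefore choose $n_{j+1}\in[n_j,n_j+6N)$ such that $H_{j+1}\le H_j/2$.

Next, $\mathbb E[P\mid V_{j+1},D_j]=\mathbb E[\overline P_j\mid V_{j+1},D_j]$. Since $G$ is concave, conditioning further on $D_{j+1}$ can only decrease the expectation of $G$. Since $\omega$ is convex, $\mathbb E\,\omega(\overline P_j)\le\mathbb E\,\omega(P)$. Hence (6) gives
$$
\mathbb E\,G(\overline P_{j+1})\le\mathbb E\,G(\overline P_j)+CJ^{5/2}\big(\mathbb E\,\omega(P)+\varepsilon\big).
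$$

After $T=3J$ steps, $n_T\le n$ and $H_T\le\varepsilon^2$. Pinsker's inequality yields $\mathbb E\,G(q_T)\le\mathbb E\,G(\overline P_T)+\varepsilon$. Let $\widetilde f$ minimize $q_T(f)$ over $\mathcal K$. It depends only on the observations, and
$$
\mathbb E\,P(\widetilde f)=\mathbb E\,G(q_T)\le\mathbb E\,G(P)+CJ^{7/2}\big(\mathbb E\,\omega(P)+\varepsilon\big).\qquad\square
$$

**Proof of Proposition 3.** The proof uses Lemmas 1 and 2 below, and the function
$$
\Gamma_s(x):=\min\{x^2,s^2\}/s,\qquad s>0.
$$
It is non-decreasing in $|x|$ and bounded by $|x|$.

*Step 1: a self-consistent experiment.* Attach a distribution $Q_P\in\mathcal P$ to each value of $P$. Given $P$, let $U=(S,S',S'')$ consist of three independent $N$-samples, drawn from $P$, $P$ and $Q_P$ respectively. Put $q_U:=\mathbb E[P\mid U]$. We claim that the $Q_P$ can be chosen so that
$$
Q_P=\mathbb E[q_U\mid P]. \tag{7}
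$$

Let $P^i$ be the values of $P$, let $\pi_i>0$ be their probabilities, and let $L_i(u)=\mathbb P(U=u\mid P=P^i)$. The right-hand side of (7) at $P^i$ is
$$
\sum_uL_i(u)\,\frac{\sum_l\pi_lL_l(u)P^l}{\sum_l\pi_lL_l(u)},
$$
where a term with zero denominator is set to zero. This is continuous in $(Q_{P^l})_l$, because the fraction is bounded and $L_i(u)$ vanishes with the denominator. Brouwer's theorem gives (7).

Draw $P'$ from the conditional law of $P$ given $U$, independently of everything else given $U$. Then $(P',U)$ has the law of $(P,U)$, and $Q_P=\mathbb E[P'\mid P]$. Consequently $\mathbb E\,h(Q_P)\le\mathbb E\,h(P)$ for every convex $h$. Taking $h=\mathrm{KL}(\cdot,q)$ proves (5):
$$
I(P;U)\le\mathbb E\,\mathrm{KL}\big(P^{\otimes2N}\otimes Q_P^{\otimes N},q^{\otimes3N}\big)\le3N\,\mathbb E\,\mathrm{KL}(P,q).
$$

*Step 2: interpolation.* Let $\mu_\theta:=(1-\theta)P+\theta Q_P$. Let $f_\theta\in\mathcal K$ be a minimizer of $\mu_\theta(f)$, chosen as a function of $P$. Taking $h=\omega$ above gives $\mathbb E\,\Psi_k(\mu_\theta)\le\mathbb E\,\omega(P)$. Put
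$$
w:=\sqrt{2J}\,\big(\mathbb E\,\omega(P)+\varepsilon\big)+\varepsilon.
$$
We shall prove that, for $0<\theta\le1/2$,
$$
\mathbb E\,(q_U-P)(f_\theta)\le CJw/\theta. \tag{8}
$$

This implies (6). Indeed, $G(\mu_{2\theta})\le G(\mu_\theta)+\theta(Q_P-P)(f_\theta)$. By (7) and (8),
$$
\mathbb E\,G(\mu_{2\theta})\le\mathbb E\,G(\mu_\theta)+CJw.
$$
Sum over $\theta=\varepsilon,2\varepsilon,\dots,1/2$, and use $G(\mu_\varepsilon)\le G(P)+\varepsilon$. We obtain $\mathbb E\,G(Q_P)\le\mathbb E\,G(P)+CJ^2w$. Finally, $\mathbb E\,G(q_U)\le\mathbb E\,G(Q_P)$ by (7) and concavity.

*Step 3: approximating $f_\theta$ from noisy values.* Fix $\theta$, and write $\mu=\mu_\theta$ and $f=f_\theta$. Using independent coins, select the $i$th point of $S''$ with probability $\theta$, and the $i$th point of $S'$ otherwise. Given $P$, this produces an $N$-sample $\mathbf Z$ of $\mu$, independent of $S$. Split it into $M$ blocks of size $b$.

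Let $s_j:=2^{J-j}$ for $0\le j\le2J$. For each $j\ge1$, form the values of $f$ at the points of $\mathbf Z$ plus fresh independent $\mathcal N(0,s_j^2)$ noise. Let $\mathbf Y_j$ collect all these noisy values at levels $1,\dots,j$. They are used only in the analysis and are not part of $U$.

Given $(P,\mathbf Z)$, the noisy values for different blocks and levels are independent, and each depends on $\mathbf Z$ only through its own block. By Lemma 1(a) and subadditivity of information,
$$
I(P;\mathbf Y_j\mid\mathbf Z)\le\sum_{i\le j}\frac{Mbw}{s_i}\le\frac{2Nw}{s_j}. \tag{9}
$$

Let $u_0:=0$. For $j\ge1$, let $u_j$ be the median predictor of Lemma 1(c) at level $s_j$. Put
$$
\Sigma:=\sum_{j=0}^{2J}\Gamma_{s_j}(f-u_j).
$$
The term $j=0$ is at most $\varepsilon$. Both $\nu=P$ and $\nu=q_U$ satisfy $\mathbb E[\nu\mid P]\le\mu/\theta$, the latter by (7). Lemma 1(c) therefore gives
$$
\mathbb E\,P(\Sigma)+\mathbb E\,q_U(\Sigma)\le CJw/\theta. \tag{10}
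$$
Apply Lemma 2 at each point of $\Xi$. It provides functions $\Delta_j$ on $\Xi$, depending only on $(\mathbf Z,\mathbf Y_j)$, such that
$$
|\Delta_j|\le3s_j,\qquad\Big|f-\sum_{j=1}^{2J}\Delta_j\Big|\le\varepsilon+8\Sigma,\qquad\sum_{j=1}^{2J}\frac{\Delta_j^2}{s_j}\le18\Sigma. \tag{11}
$$

*Step 4: bounding the increments.* Let $P_S$ be the empirical measure of $S$. Given $(P,\mathbf Z,\mathbf Y_j)$, $S$ is an $N$-sample of $P$. Also $\mathbb E[P'\mid U,\mathbf Z,\mathbf Y_j]=q_U$. Hence
$$
\mathbb E\,(q_U-P)(\Delta_j)=\mathbb E\,(P'-P_S)(\Delta_j).
$$
The triples $(P',S,\mathbf Z)$ and $(P,S,\mathbf Z)$ have the same law. So, given $(P',\mathbf Z)$, $S$ is an $N$-sample of $P'$.

Take $\lambda=1/(3s_j)$. If $S$ and $\mathbf Y_j$ were independent given $(P',\mathbf Z)$, then (4) would show that
$$
\exp\big\{N\lambda(P'-P_S)(\Delta_j)-N\lambda^2P'(\Delta_j^2)\big\}
$$
has conditional expectation at most one. By the Donsker–Varadhan inequality, the true expectation of the exponent is therefore at most
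$$
I(S;\mathbf Y_j\mid P',\mathbf Z)\le I(S,P';\mathbf Y_j\mid\mathbf Z)\le I(P;\mathbf Y_j\mid\mathbf Z).
$$
The last inequality holds because $\mathbf Y_j$ is independent of $(S,P')$ given $(P,\mathbf Z)$. With (9), we get
$$
\mathbb E\,(q_U-P)(\Delta_j)\le6w+\frac{\mathbb E\,q_U(\Delta_j^2)}{3s_j}.
$$
Sum over $j$ and use (11):
$$
\mathbb E\,(q_U-P)(f)\le2\varepsilon+12Jw+8\,\mathbb E\,P(\Sigma)+14\,\mathbb E\,q_U(\Sigma).
$$
Together with (10), this proves (8). $\square$

The next lemma is the only place where the minimal penalty is used. It shows that the values of a risk minimizer carry little information, and can therefore be predicted.

**Lemma 1.** *Let $P$ be a finitely valued random variable. Let $\mu\in\mathcal P$ and $f\in\mathcal K$ be functions of $P$ such that $\mu(f)=G(\mu)$. Let $w\ge\sqrt{2J}(\mathbb E\,\Psi_k(\mu)+\varepsilon)+\varepsilon$ and $s>0$. Given $P$, let $\mathbf z=(z_1,\dots,z_b)$ be a $b$-sample of $\mu$. Put $y_i=f(z_i)+s\zeta_i$, where $\zeta$ is an independent standard Gaussian vector.*

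*(a) We have $I(P;\mathbf y\mid\mathbf z)\le bw/s$.*

*(b) There is a function $u:\Xi\to[0,1]$, depending only on $(\mathbf z,\mathbf y)$, such that $\mathbb E\,\mu(\Gamma_s(f-u))\le18w$.*

*(c) Let $\bar u$ be the pointwise median of $M$ copies of $u$, built from copies of $(\mathbf z,\mathbf y)$ that are independent given $P$. Let $0<\theta\le1$, and let $\nu$ be any random probability measure with $\mathbb E[\nu\mid P]\le\mu/\theta$. Then, whatever the dependence between $\nu$ and $\bar u$,*
$$
\mathbb E\,\nu\big(\Gamma_s(f-\bar u)\big)\le145w/\theta.
$$

**Proof.** (a) Let $X=(f(z_i))_{i\le b}$. For $t>0$, put $\bar f=\mathbb E[f\mid\mathbf z,X+t\zeta]\in\mathcal K$ and $\bar X=(\bar f(z_i))_{i\le b}$. The vector $X+t\zeta-\bar X$ is a function of the conditioning variables, so it is orthogonal to $X-\bar X$ in $L^2$. Since $\mathbb E\langle\zeta,X\rangle=0$,
$$
\operatorname{mmse}(t):=\mathbb E\|X-\bar X\|^2=t\,\mathbb E\langle\zeta,\bar X\rangle.
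$$

Put $a=\sqrt{2J}$, and let $\gamma_i$ be $\zeta_i/a$ clipped to $[-1,1]$. We have $\mathbb E|\zeta_i-a\gamma_i|\le e^{-a^2/2}\le\varepsilon$, hence $\mathbb E\langle\zeta,\bar X\rangle\le a\,\mathbb E\langle\gamma,\bar X\rangle+b\varepsilon$. The weights $1-\gamma_i$ are non-negative, and
$$
\langle\gamma,\bar X\rangle\le\sum_i\bar f(z_i)-G\Big(\sum_i(1-\gamma_i)\delta_{z_i}\Big).
$$
The first sum has expectation $b\,\mathbb E\,G(\mu)$.

Given $\gamma$, draw independent signs $e_i\in\{-1,1\}$ with means $\gamma_i$. Unconditionally, they are i.i.d. uniform and independent of $(P,\mathbf z)$. Let $D$ be the number of negative signs. By concavity and homogeneity,
$$
\mathbb E\,G\Big(\sum_i(1-\gamma_i)\delta_{z_i}\Big)\ge\mathbb E\,G\Big(\sum_i(1-e_i)\delta_{z_i}\Big)=b\,\mathbb E\,G(\mu)-2\,\mathbb E[D\Psi_D(\mu)],
$$
where $D\Psi_D:=0$ if $D=0$. Hoeffding's inequality gives $\mathbb P(D<k)\le e^{-b/8}\le\varepsilon$. By monotonicity of $\Psi$,
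$$
2\,\mathbb E[D\Psi_D(\mu)]\le b\big(\mathbb E\,\Psi_k(\mu)+\varepsilon\big).
$$
Altogether, $\operatorname{mmse}(t)\le tbw$. The identity of Guo, Shamai and Verdú [13], applied conditionally on $\mathbf z$, states that
$$
I(X;X+s\zeta\mid\mathbf z)=\frac12\int_0^{1/s^2}\operatorname{mmse}(r^{-1/2})\,dr .
$$
The right-hand side is at most $bw/s$, and the left-hand side equals $I(P;\mathbf y\mid\mathbf z)$.

(b) By (a) and the chain rule, some index $i$ satisfies $I(X_i;y_i\mid\mathbf z,y_1,\dots,y_{i-1})\le w/s$. Let $X_i'$ be an independent copy of $X_i$ given $(\mathbf z,y_1,\dots,y_{i-1})$.

The Kullback–Leibler divergence dominates the squared Hellinger distance $\int(\sqrt p-\sqrt{p'})^2$. For two Gaussian laws of variance $s^2$ whose means differ by $x$, this squared distance is $2(1-e^{-x^2/(8s^2)})$. Apply the triangle inequality through the conditional law of $y_i$. This gives
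$$
2(1-e^{-1/8})\,\mathbb E\min\{(X_i-X_i')^2/s^2,1\}\le4w/s,
$$
so $\mathbb E\,\Gamma_s(X_i-X_i')\le18w$.

Hence some $[0,1]$-valued function of $(\mathbf z,y_1,\dots,y_{i-1})$ predicts $X_i$ with expected $\Gamma_s$-loss at most $18w$. Define $u(z)$ by evaluating this function with $z_i$ replaced by $z$. Given $P$, the point $z_i$ has law $\mu$ and is independent of the other arguments. This proves (b).

(c) Put $r(z)=\mathbb E[\Gamma_s(f(z)-u(z))\mid P]$. Given $P$, each copy has loss above $8r(z)$ at $z$ with probability at most $1/8$. The median can exceed this threshold only if more than half of the copies do. This has probability at most $2^M8^{-M/2}=2^{-M/2}$. The loss is at most one and $\nu(\{z\})\le1$, so
$$
\mathbb E\,\nu(\Gamma_s(f-\bar u))\le8\,\mathbb E\,\nu(r)+|\Xi|2^{-M/2}\le\frac8\theta\,\mathbb E\,\mu(r)+\varepsilon\le\frac{145w}\theta.\qquad\square
$$

**Lemma 2.** *Let $x,u_1,\dots,u_{2J}\in[0,1]$, $u_0=0$ and $s_j=2^{J-j}$. Define recursively $\Delta_j$ as $u_j-\sum_{1\le i<j}\Delta_i$ clipped to $[-3s_j,3s_j]$. With $\Sigma=\sum_{j=0}^{2J}\Gamma_{s_j}(x-u_j)$,*
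$$
\Big|x-\sum_j\Delta_j\Big|\le\varepsilon+8\Sigma,\qquad\sum_j\frac{\Delta_j^2}{s_j}\le18\Sigma.
$$

**Proof.** Let $\tau\ge1$ be the first index with $|x-u_\tau|>s_\tau$, if there is one. For $1\le j<\tau$ we have $|u_j-u_{j-1}|\le3s_j$, so no clipping occurs and $\Delta_j=u_j-u_{j-1}$. For these indices,
$$
\Delta_j^2/s_j\le2\Gamma_{s_j}(x-u_j)+4\Gamma_{s_{j-1}}(x-u_{j-1}).
$$
If there is no such $\tau$, both claims follow, since $s_{2J}=\varepsilon$. Otherwise $\Gamma_{s_\tau}(x-u_\tau)=s_\tau$, and it remains to note that
$$
\Big|x-\sum_j\Delta_j\Big|\le s_{\tau-1}+3\sum_{j\ge\tau}s_j\le8s_\tau,\qquad\sum_{j\ge\tau}\frac{\Delta_j^2}{s_j}\le9\sum_{j\ge\tau}s_j\le18s_\tau.\qquad\square
$$

### 7.2. Lower bounds and proof of Theorem 1

**Proof of Theorem 2(ii).** Let $z_1,\dots,z_{2n}$ be i.i.d. with law $Q$. For $A\subset\{1,\dots,2n\}$, define
$$
P_A:=\frac1{2n}\Big(\sum_{i\in A}\delta_{z_i}+(2n-|A|)Q\Big).
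$$
This is a conditional expectation of $Q_{2n}$, so $\mathbb E\,\omega(P_A)\le\mathbb E\,\omega(Q_{2n})$.

To sample from $P_A$, draw a uniform index $i$. Return $z_i$ if $i\in A$, and a fresh draw from $Q$ otherwise. Do this $n$ times, and let $A'$ be the set of indices of $A$ that were drawn. Given the indices and the observations, the $z_i$ with $i\in A\setminus A'$ are still i.i.d. with law $Q$. The conditional mean of $P_A$ is therefore $P_{A'}$, and the estimator satisfies
$$
\mathbb E\,G(P_{A'})\le\mathbb E\,P_A(\widetilde f)\le\mathbb E\,G(P_A)+\mathbb E\,\omega(Q_{2n}).
$$
Moreover, $A'$ is independent of the $z_i$, and $\mathbb E|A'|\le|A|/2$.

Iterate $J$ times, starting from $A_0=\{1,\dots,2n\}$. The final set $A_J$ satisfies
$$
\mathbb E\,G(P_{A_J})\le\mathbb E\,G(Q_{2n})+J\,\mathbb E\,\omega(Q_{2n}).
$$
Finally, $G(Q)-\mathbb E\,G(P_{A_J})\le\mathbb E|A_J|/(2n)\le2^{-J}$. $\square$

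**Proof of Theorem 1.** Theorem 2(ii) with constant $\omega$, together with Lemma 3 below, gives
$$
\Psi_n^\star\le28\Psi_{2n}^\star\le28(JR_n+1/n).
$$
This is the lower bound.

For the upper bound, let $k=\lfloor n/(2C_0\ln(n)\ln(n|\Xi|))\rfloor$. If $k\ge\ln n$, apply Theorem 2(i) with $\omega\equiv\Psi_k^\star$, and then Lemma 3. If $k<\ln n$, the claimed bound exceeds one for $C$ large enough. $\square$

**Lemma 3.** *For $1\le k\le n$, we have $k\Psi_k^\star\le14\,n\Psi_n^\star$.*

**Proof.** We use Wright–Fisher resampling. Let $Q^{(0)}=Q$, and let $Q^{(t+1)}$ be the empirical measure of an $n$-sample of $Q^{(t)}$. Then $G(Q)-\mathbb E\,G(Q^{(t)})\le t\Psi_n^\star$.

The measure $Q^{(t)}$ is a weighted average of the $n$ draws of the first generation, with weights independent of those draws. Let $D_t$ be the number of non-zero weights. Averaging over permutations of the corresponding draws and using concavity gives $\mathbb E\,G(Q^{(t)})\le\mathbb E\,G(Q_{D_t})$. Hence
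$$
t\Psi_n^\star\ge\mathbb P(D_t\le k)\,\Psi_k(Q).
$$

Trace the ancestors backwards. In one generation, $d$ lineages merge into
$$
n\big(1-(1-1/n)^d\big)\le d-\frac{d(d-1)}{3n}
$$
lineages on average. So $x_t=\mathbb ED_t-1$ satisfies $x_1\le n$ and $x_{t+1}\le x_t-x_t^2/(3n)$, which implies $x_t\le3n/t$. For $t=\lceil6n/k\rceil\le7n/k$, Markov's inequality gives $\mathbb P(D_t>k)\le1/2$. $\square$

**Proof of Proposition 1.** We use two published facts.

- For every $d\ge2$, there is a finite graph without induced 4-cycles in which every maximal clique has $d$ vertices, and every clique with $d-1$ vertices lies in at least two maximal cliques. This is the graph of a flag-no-square pseudomanifold [15]; see also [10].
- A graph with $v$ vertices and no induced 4-cycle has at most $v^2$ maximal cliques [12].

Let $\Xi$ be the vertex set of the first graph, with $d=2n$. Let $\mathcal F$ consist of the functions $1-\mathbf 1_A$, where $A$ is a maximal clique.

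For measures supported on a given sample of size $k^2$, the minimum defining $G$ involves at most $k^4$ functions. Draw $k$ of these points without replacement. Hoeffding's inequality and the maximal inequality give
$$
\Psi_k(Q)-\Psi_{k^2}(Q)\le\sqrt{2\ln(k)/k}.
$$
Sum along $k,k^2,k^4,\dots$, and use that $\Psi_j(Q)\to0$ because $\Xi$ is finite. This proves the bound on $\Psi_k^\star$.

Now choose a maximal clique $A$ uniformly at random, and let $P$ be uniform on $A$. Then $G(P)=0$. A test point $z\sim P$ is absent from the sample with probability $(1-1/d)^n\ge1/2$.

On that event, condition on the sample and on $A\setminus\{z\}$. The point $z$ is then uniform among the vertices that complete $A\setminus\{z\}$ to a maximal clique. There are at least two of them, and they are pairwise non-adjacent. Every $f\in\mathcal K$ therefore has average at least $1/2$ on them. Hence $R_n\ge1/4$. $\square$

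### 7.3. Oracle inequalities

**Proof of Theorem 3.** Write $x(f)=P(f-f^\star)$. By convexity, $P((f-f^\star)^2)\le B(x(f)+d_m(B))$ for all $f\in\mathcal K_m$. Thus, for $f,g\in\mathcal K_m$,
$$
P((g-f)^2)\le2B\big(x(f)+x(g)+2d_m(B)\big),\qquad\text{and so}\qquad\sigma_{m,B}(f,P)\le2x(f)+2d_m(B). \tag{12}
$$

*Candidates.* Set aside $J$ batches of $n'=\lfloor n/(2J)\rfloor$ observations. Fix $(m,B)$, and start from any $f^{(0)}\in\mathcal K_m$. Given $f^{(i)}$, the function
$$
\omega(Q)=\rho_m(B)+\eta\,\sigma_{m,B}(f^{(i)},Q)
$$
is known, convex, and at least $\Psi_{k,m}$. Apply Theorem 2(i) to $\mathcal F_m$ with this $\omega$ and batch $i+1$, and call the result $f^{(i+1)}$. By (12) and the choice of $\eta$,
$$
\mathbb E\,x(f^{(i+1)})\le x(f_m)+\Lambda\big(\rho_m(B)+1/n'\big)+\tfrac12\mathbb E\,x(f^{(i)})+\tfrac12d_m(B).
$$
The candidate $g_{m,B}:=f^{(J)}$ therefore satisfies
$$
\mathbb E\,x(g_{m,B})\le2x(f_m)+2\Lambda\big(\rho_m(B)+1/n'\big)+d_m(B)+1/n. \tag{13}
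$$

*Selection.* Let $\widehat P$ be the empirical measure of the remaining $n''\ge n/2$ observations. Put $t=\ln(2n\bar m^2|\mathcal B|^3)$. With probability at least $1-1/n$, every difference $d$ of two candidates and every $\lambda\in\{1/(16B):B\in\mathcal B\}$ satisfy
$$
P(d)\le\widehat P(d+\lambda d^2)+\frac t{\lambda n''}\le P(d)+4\lambda P(d^2)+\frac{2t}{\lambda n''}. \tag{14}
$$
The first inequality follows from $e^{y-y^2}\le1+y$ for $y\ge-1/2$, applied to $y=-\lambda d$. The second follows from (4), applied to $-(d+\lambda d^2)$. In both cases we use Markov's inequality and a union bound.

Examine the candidates in order of non-decreasing $m$, keeping a current choice $c$ that is initially the first candidate. Replace $c$ by the next candidate $g$ if the middle expression of (14), with $d=g-c$, is negative for some $\lambda$. Let $\widetilde f$ be the final choice.

On the event (14), the risk of the current choice never increases. When $g=g_{m,B}$ is examined, $c$ belongs to $\mathcal K_m$ because the models are nested. If $c$ is kept, then (12) and (14) with $\lambda=1/(16B)$ give
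$$
x(c)\le x(g)+\tfrac12\big(x(c)+x(g)\big)+d_m(B)+32Bt/n''.
$$
Whether or not $c$ is kept, it follows that
$$
x(\widetilde f)\le3x(g_{m,B})+2d_m(B)+64Bt/n''.
$$
Take expectations, use (13), and bound $x(\widetilde f)$ by one outside the event (14). $\square$

**Proof of Proposition 2.** The first bound holds because $\sigma_{m,B}\ge0$. For (3), fix $f\in\mathcal K_m$, and let $G_m(Q)$ be the minimal risk in $\mathcal F_m$. Then
$$
\Psi_{k,m}(Q)=\mathbb E\sup_{g\in\mathcal F_m}\big\{(Q-Q_k)(g-f)-(Q(g)-G_m(Q))\big\}.
$$
Since $\eta\le1$,
$$
Q(g)-G_m(Q)\ge\max\{0,Q(g-f)\}\ge\eta\,Q(g-f)\ge\lambda Q((g-f)^2)-\eta\,\sigma_{m,B}(f,Q).
$$
This proves the first inequality of (3). The second follows from (4) and Jensen's inequality, after bounding a maximum of exponentials by their sum. $\square$
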